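\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks
\subjclass[2020]{35R35, 35K65}
\keywords{Thin-film equation, porous-medium equation, support propagation, waiting times}

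\begin{document}

\title[Waiting Times of a Thin-Film Equation with Nonlinear Diffusion]{Waiting Times of a Thin-Film Equation with Nonlinear Diffusion: Two-Sided Estimates by the Local Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t+\diver(u^n\nabla\Delta u-u^{m-1}\nabla u)=0$ in dimensions $d\le3$, for $2\le n<3$ and every $m>1$ outside the interval $[2,n-1/d]$. The masses of the initial datum in the balls around a point $x$ define an explicit time $\Theta(x)$. We prove that the support cannot reach $x$ before a constant multiple of $\Theta(x)$. We prove the matching upper bound if $d=1$ and $n>2$, or if $d=2,3$ and $n\ge2.04$. In several dimensions this is new even for the pure thin-film equation. If $n>2$ or $m<2$, we also find a necessary and sufficient condition for a dry ball to stay dry for a positive time. Finally, we obtain the optimal spreading rates and the existence of solutions in the whole parameter range.
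\end{abstract}

\maketitle

\section{Introduction}

Solutions of the thin-film equation
\begin{equation}\label{TFE}\tag{TFE}
u_t+\diver(u^n\nabla\Delta u)=0
\end{equation}
and of the porous-medium equation
\begin{equation}\label{PME}\tag{PME}
u_t-\Delta(u^m)=0
\end{equation}
spread at finite speed, but under different scaling laws. Both mechanisms act in the equation
\begin{equation}\label{TFPM}\tag{TFPM}
u_t+\diver(u^n\nabla\Delta u-u^{m-1}\nabla u)=0,
\end{equation}
which Bertozzi and Pugh \cite{BP} proposed for films with cut-off van der Waals forces. For $(n,m)\in[2,3)\times(1,2)$, Utley \cite{U} recently bounded its spreading rates in terms of the total mass, and gave a condition on $\nabla u_0$ which delays the motion of the free boundary. That work leads to three questions.
\begin{enumerate}
\item Which quantity determines, up to constant factors, when the support reaches a given point?
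\item For exactly which initial data does a dry ball stay dry for a positive time?
\item What happens for $m\ge2$, and do solutions of the required kind exist when $d=2,3$?
\end{enumerate}
Our answers to the first two questions involve only the way in which the initial mass is distributed.

\subsection{Definitions and Statements of Main Results}

We consider the Cauchy problem for \eqref{TFPM} on $\R^d$, $d\in\{1,2,3\}$, and assume
\begin{gather}
0\le u_0\in H^1(\R^d),\quad u_0\not\equiv0,\quad \supp u_0\text{ compact},\quad u_0^{m-n+1}\in L^1\text{ if }m>n,\label{A1}\tag{A1}\\
2\le n<3,\qquad m>1,\qquad m\notin[2,\,n-1/d].\label{A2}\tag{A2}
\end{gather}
The excluded interval is empty if $n<2+1/d$, and so always when $d=1$. Let $\iota=0$ if $m<2$ and $\iota=1$ if $m\ge2$. In the latter case put $G_h(z)=\int_h^z(z-y)y^{m-1-n}\,dy\ge0$ for $h>0$. We write
\[
\cD[u]=\mathbf 1_{\{u>0\}}u^n|\nabla\Delta u|^2+|\nabla u^{\frac{n+2}6}|^6+|\nabla u^{\frac{m+1}4}|^4+\iota|\nabla u^{m-\frac n2}|^2,\qquad \ell=|\nabla\zeta|+|\zeta D^2\zeta|^{1/2}.
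\]

\begin{defn}\label{def-sol}
A non-negative $u\in L^\infty(\R_+;L^1)\cap L^\infty_\loc([0,\infty);H^1)\cap C([0,\infty);L^1_\loc)$ with $u(0)=u_0$ is a \emph{solution} if the following hold.
\begin{enumerate}
\item On bounded subsets of $[0,\infty)\times\R^d$, we have $u^{(n+2)/2}\in L^2_tH^3_x$, and $u^{(b+1)/2}\in L^2_tH^2_x$ for all $b\in(n-1,2)$.
\item $u_t+\diver J=0$ in distributions, where $J=\mathbf 1_{\{u>0\}}u^n\nabla\Delta u-\frac1m\nabla u^m$.
\item There are $c,C>0$, depending only on $(n,m,d)$, with the following property. For $0\le\zeta\in C_c^\infty(\R^d)$ and $h>0$, for $t_0=0$ and almost every $t_0>0$, and for every $t_1>t_0$,
\begin{equation}\label{energy}
\int\zeta^6\big(\tfrac12|\nabla u|^2+\iota G_h(u)\big)\Big|_{t_0}^{t_1}+c\int_{t_0}^{t_1}\!\!\int\zeta^6\cD[u]\le C\int_{t_0}^{t_1}\!\!\int\ell^6u^{n+2}+\zeta^2\ell^4u^{m+1}+\iota\zeta^4\ell^2u^n|G_h'(u)|^2,
\end{equation}
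and all terms are finite.
\end{enumerate}
\end{defn}

For $m<2$ this class contains the strongly energy dissipating solutions of \cite[Definition 1.1]{U}; see Remark \ref{rem-class}. As in \cite{U}, the waiting times of a ball and of a point are
\[
T_r(x_0)=\inf\Big\{t>0:\int_{B_r(x_0)}u(t)>0\Big\},\qquad T_w(x_0)=\lim_{r\to0}T_r(x_0).
\]

A film of height $h$ and width $r$ evolves at the rate $\sigma(h,r)$ below. We evaluate this rate on local averages:
\[
\sigma(h,r)=\frac{h^n}{r^4}+\frac{h^{m-1}}{r^2},\qquad U_r(x,t)=r^{-d}\int_{B_r(x)}u(t),\qquad \Theta(x)=\inf_{r>0}\frac1{\sigma(U_r(x,0),r)}.
\]
With $M=\|u_0\|_{L^1}$ and $R_0=\dist(x_0,\supp u_0)$, we also set
\[
\cT(r)=\frac1{\sigma(Mr^{-d},r)}\asymp\min\big\{M^{-n}r^{dn+4},\,M^{1-m}r^{d(m-1)+2}\big\},\qquad \varsigma=\max\Big\{\frac4n,\frac2{m-1}\Big\}.
\]
Then $\cT(R_0)\le\Theta(x_0)\le\cT(R_0+\diam\supp u_0)$. In all of the following results we assume \eqref{A1} and \eqref{A2}, $u$ is any solution, and $c,C>0$ depend only on $(n,m,d)$.

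\begin{thm}\label{thm-lower}
For every $t>0$, $u(t)$ vanishes almost everywhere on $\{x:c\,\Theta(x)\ge t\}$. In particular, $u$ has finite speed of propagation and conserves mass. Moreover, $T_w(x_0)\ge c\,\Theta(x_0)$ for every $x_0\notin\supp u_0$.
\end{thm}

Our main result is that this bound is attained.

\begin{thm}\label{thm-main}
Suppose that $d=1$ and $n>2$, or that $d\in\{2,3\}$ and $n\ge2.04$. Then
\begin{equation}\label{twosided}
c\,\Theta(x_0)\le T_w(x_0)\le C\,\Theta(x_0)\qquad\text{for every }x_0\notin\supp u_0.
\end{equation}
\end{thm}

The threshold $2.04$ plays no role in the next two results.

\begin{thm}\label{thm-ball}
Let $u_0$ vanish on $B=B_R(y)$, and put $\Theta_B=\inf_B\Theta$. Then $T_R(y)\ge c\,\Theta_B$. If $n>2$, then also $\min\{T_R(y),\cT(R)\}\le C\,\Theta_B$. If $n>2$ or $m<2$, then $T_R(y)>0$ if and only if
\begin{equation}\label{flat}
\sup_{x\in\partial B}\ \sup_{0<r\le1}\ r^{-d-\varsigma}\int_{B_r(x)}u_0<\infty.
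\end{equation}
\end{thm}

\begin{thm}\label{thm-rates}
For every $x_0\notin\supp u_0$,
\[
T_{R_0}(x_0)+c\,\cT(R_0)\le T_w(x_0)\le C\,\cT(R_0+\diam\supp u_0).
\]
\end{thm}

\begin{thm}\label{thm-exist}
A solution exists for every initial datum satisfying \eqref{A1}.
\end{thm}

\subsection{Discussion of Results}

For \eqref{PME}, the control of waiting times by local masses is classical \cite{AC,Al,CS}. For \eqref{TFE} with $2\le n<3$, finite speed of propagation goes back to Bernis \cite{Be}, and waiting times under a gradient condition to Dal Passo, Giacomelli and Gr\"un \cite{DGiG}. Upper bounds on waiting times come from Fischer's weighted entropy inequalities \cite{F1,F2,F3}. The closest precedent of Theorem \ref{thm-main} is the work of De Nitti and Fischer \cite{DF} on \eqref{TFE}. They prove the lower bound by local masses for $d\le3$, and the matching upper bound for $d=1$ and $2<n<3$. For $d\ge2$ they indicate a bound by averages over tubular neighborhoods of a $C^4$ free boundary.

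Our proofs of Theorems \ref{thm-lower} and \ref{thm-main} remain valid if all terms involving $m$ are deleted. For \eqref{TFE} with $d=2,3$ and $2.04\le n<3$ they give
\[
T_w(x_0)\asymp\Big(\sup_{r>0}r^{-d-4/n}\int_{B_r(x_0)}u_0\Big)^{-n},
\]
with no assumption on the shape of the support.

For \eqref{TFPM}, the case $n<2$ is treated in \cite{DGS}. Finite speed of propagation for $d=1$ and $2\le n<3$ is proved in \cite{NS} under relations between $m$ and $n$. Our results improve those of \cite{U} in four ways.
\begin{itemize}
\item The bounds in \cite[Theorems 1.7 and 1.10]{U} are those of Theorem \ref{thm-rates}. Their ratio is unbounded, for instance near the initial support. Estimate \eqref{twosided} closes this gap at every point.
\item The sufficient condition for $T_R(y)>0$ in \cite[Theorem 1.7]{U} is $\int_{B_{R+r}(y)}|\nabla u_0|^2\lesssim r^{d+2\varsigma-2}$ for small $r$. It implies \eqref{flat} by the Poincar\'e and H\"older inequalities. For $d\ge2$ it fails even for the profile $(|x-y|-R)_+^\varsigma$. Whether a mass condition suffices is asked in \cite{U}. Theorem \ref{thm-ball} shows that it is necessary and sufficient in the entire range of that paper.
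\item The case $m\ge2$, left open in \cite{U}, is covered whenever $m>n-1/d$. The restriction $m>4/3$ for $d=3$ is removed.
\item The results of \cite{U} are conditional on existence when $d=2,3$. Ours are not.
\end{itemize}

One would like \eqref{twosided} for all $2<n<3$ and $m>1$. We prove this for $d=1$, but for $d=2,3$ two regions remain. If $2<n<2.04$, our upper bounds are only those of Theorems \ref{thm-ball} and \ref{thm-rates}. If $2\le m\le n-1/d$, our flux estimate does not close and we claim nothing. We also do not claim \eqref{twosided} for $n=2$. There the steady state $x_+^2$ of \eqref{TFE} has exactly the critical growth, and the bounds of \cite{F2} lose a logarithm.

\subsection{Layout of the Paper \& Prerequisites}

\begin{itemize}
\item Section \ref{sec-mass} bounds the flux of mass by the local mass alone, uniformly in the relative strength of the two operators. The idea of removing the initial energy by smoothing is from \cite{DF}.
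\item Section \ref{sec-entropy} treats Fischer's weighted entropies. The new point is their coercivity for the scale-invariant weight in several dimensions.
\item Section \ref{sec-lower} proves the lower bounds by the propagation of degeneracy introduced in \cite{DF}.
\item Section \ref{sec-upper} proves the upper bounds. It combines the entropy growth argument of \cite{CS,F2} with a selection of the fastest scale, in the manner of the doubling lemma of \cite{PQS}.
\item Section \ref{sec-exist} proves existence. It rests on an extension of the Bernis--Gr\"un inequality \cite{Be,G1,GGU} to the full flux of \eqref{TFPM}.
\end{itemize}

Given $h,r>0$ and $(x_0,t_0)$, the function $h^{-1}u(x_0+rx,\,t_0+t/\sigma(h,r))$ solves
\begin{equation}\label{normalized}
u_t+\diver(\lambda u^n\nabla\Delta u-\mu u^{m-1}\nabla u)=0,\qquad \lambda+\mu=1,\qquad \lambda/\mu=h^{n+1-m}r^{-2}.
\end{equation}
We call it the \emph{normalization} of $u$ at $(h,r,x_0,t_0)$. For a normalized solution, $\sigma(h,r)$ means $\lambda h^nr^{-4}+\mu h^{m-1}r^{-2}$. Constants never depend on $\lambda$ or $\mu$ unless we say so. We need the following weighted Gagliardo--Nirenberg inequality.

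\begin{lemma}\label{lem-GN}
Let $p\in\{2,4,6\}$, $s>1$, $a=s-1+p/d$ and $1\le q<1+a$. Fix $\zeta\in C_c^\infty(B_4;[0,1])$. If $K$ is large enough, then every bounded $u\ge0$ with $\int_{B_4}u\le4^d$ satisfies
\[
\int\zeta^{K-6}u^q\lesssim\Big(1+\int\zeta^K|\nabla u^{s/p}|^p\Big)^{(q-1)/a}.
\]
\end{lemma}

\begin{proof}
Let $Y=\int\zeta^Ku^{1+a}$. If $K(q-1)/a\le K-6$, H\"older's inequality gives $\int\zeta^{K-6}u^q\lesssim Y^{(q-1)/a}$. For $g=\zeta^Ku^{1+a-1/d}$, the H\"older and Sobolev inequalities give
\[
Y\lesssim\|g\|_{d/(d-1)}\lesssim\|\nabla g\|_1\lesssim Y^{1-1/p}\Big(\int\zeta^K|\nabla u^{s/p}|^p\Big)^{1/p}+\int\zeta^{K-1}u^{1+a-1/d}.
\]
By the first observation, the last term is $\lesssim Y^{1-1/(ad)}$ for large $K$. Now absorb the powers of $Y$.
\end{proof}

\section{The Flux of the Local Mass}\label{sec-mass}

\begin{lemma}\label{lem-flux}
There is $\theta\in(0,1)$ with the following property. Let $u$ be a normalized solution with $U_4(0,t)\le1$ on $[0,T]$, where $T\le1$. Then
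\[
\int_0^T\Pi\,dt\lesssim T^\theta,\qquad\text{where}\quad\Pi=\int_{B_2}\lambda u^n|\nabla\Delta u|+\lambda u^{n+1}+\mu u^m.
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_4;[0,1])$ equal to one on $B_2$, and a large multiple $K$ of $6$. We use \eqref{energy} with the cut-off $\zeta^{K/6}$ and with the height of the normalization as $h$. The aim is to find functions $y\ge1$ and $D\ge\frac12$ of time such that
\begin{equation}\label{goal}
y\big|_{t_0}^{t_1}+c\int_{t_0}^{t_1}D\le C(t_1-t_0)\quad\text{for a.e. }t_0<t_1,\qquad\quad \Pi\,y\lesssim D^{1-\theta}.
\end{equation}
This suffices. Indeed, $\tilde y=y+C(1-t)$ is comparable to $y$, and it agrees almost everywhere with a non-increasing function satisfying $-\tilde y'\ge cD$. Hence
\[
\int_0^T\Pi^{1/(1-\theta)}\lesssim\int_0^T(-\tilde y')\,\tilde y^{-1/(1-\theta)}\lesssim1,
\]
and H\"older's inequality gives the claim.

Put
\[
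Y_1=1+\int\zeta^K\big(u^n|\nabla\Delta u|^2+|\nabla u^{\frac{n+2}6}|^6\big),\qquad\nu_1=\frac{n-1}{n+1+6/d}.
\]
We have $\nu_1<\frac13$, since $n<2+3/d$. For almost every $t$ the function $u(t)$ is locally bounded, so Lemma \ref{lem-GN} applies. Together with H\"older's inequality and $\int_{B_4}u^{(4-n)/2}\lesssim1$, it yields
\begin{equation}\label{Y1}
\int_{B_2}u^n\lesssim Y_1^{\nu_1},\qquad\int\zeta^K|\nabla u|^2\lesssim Y_1^{1/3},\qquad\int_{B_2}u^n|\nabla\Delta u|+u^{n+1}\lesssim Y_1^{1/2}\Big(\int_{B_2}u^n\Big)^{1/2}.
\end{equation}

\emph{The case $m<2$.} Let $a_2=m+4/d$ and
\[
Y_2=1+\int\zeta^K|\nabla u^{\frac{m+1}4}|^4,\qquad y=1+\tfrac12\int\zeta^K|\nabla u|^2,\qquad D=\lambda Y_1+\mu Y_2.
\]
After normalization, the spatial integral on the right of \eqref{energy} is $\lesssim\int\zeta^{K-6}(\lambda u^{n+2}+\mu u^{m+1})$. By Lemma \ref{lem-GN}, this is at most $\eps D+C_\eps$ for any $\eps>0$. The first part of \eqref{goal} follows. The same lemma gives
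\[
\int_{B_2}u^m\lesssim Y_2^{(m-1)/a_2},\qquad y\lesssim1+Y_2^{1/2}\Big(\int\zeta^Ku^{3-m}\Big)^{1/2}\lesssim Y_2^{\frac12+\frac{2-m}{2a_2}}.
\]
With \eqref{Y1} we obtain $\Pi y\lesssim\lambda Y_1^{5/6+\nu_1/2}+\mu Y_2^{1/2+m/(2a_2)}$. Both exponents are less than one, so \eqref{goal} holds.

\emph{The case $m\ge2$.} Now let $a_2=2m-n-1+2/d$, $\nu_2=(n-1)/a_2$, and
\[
Y_2=1+\int\zeta^K|\nabla u^{m-\frac n2}|^2,\qquad y=1+\int\zeta^K\big(\tfrac\lambda2|\nabla u|^2+\mu G_1(u)\big),\qquad D=\lambda^2Y_1+\mu^2Y_2.
\]
The assumption $m>n-1/d$ gives $n-1+2(m-n)_+<a_2$. We may therefore fix $\eps_0>0$ so small that $\varrho=((m-n)_++\eps_0)/a_2$ satisfies $\nu_2+2\varrho<1$. After normalization and multiplication by $\lambda$, the spatial integral on the right of \eqref{energy} is
\[
\lesssim\int\zeta^{K-6}\big(\lambda^2u^{n+2}+\lambda\mu u^{m+1}+\mu^2u^n|G_1'(u)|^2\big)\lesssim\int\zeta^{K-6}\big(1+\lambda^2u^{n+2}+\mu^2u^{\max\{n,2m-n\}+\eps_0}\big).
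\]
The last exponent is less than $1+a_2$. Lemma \ref{lem-GN} again gives the first part of \eqref{goal}.

Since $G_1(z)\lesssim1+z^{1+\varrho a_2}$, we have $y\lesssim\lambda Y_1^{1/3}+\mu Y_2^\varrho$. Since $u^m=u^{m-n/2}u^{n/2}$, we also have
\[
\Pi\lesssim D^{1/2}\Big(\int_{B_2}u^n\Big)^{1/2}\lesssim D^{1/2}\min\{Y_1^{\nu_1/2},Y_2^{\nu_2/2}\}.
\]
Thus $\Pi y\lesssim D^{1/2}(\lambda Y_1^{1/3+\nu_1/2}+\mu Y_2^{\varrho+\nu_2/2})$. Both exponents of the $Y_i$ are less than $\frac12$, which proves \eqref{goal}.
\end{proof}

\begin{col}\label{cor-flux}
Let $u$ be a solution, either normalized or with $\lambda=\mu=1$. Suppose that $U_{4r}(x,t)\le h$ on a time interval $I$, and put $S=|I|\,\sigma(h,r)$. Then
\begin{align}
r^{-d}\int_I\int_{B_{2r}(x)}\lambda r^{-4}u^{n+1}+\mu r^{-2}u^m&\le Ch(S^\theta+S),\label{integrability}\\
U_r(x,t)&\le2^dU_{2r}(x,t')+Ch(S^\theta+S)\qquad(t,t'\in I).\label{massflux}
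\end{align}
\end{col}

\begin{proof}
Normalize at height $h$ and radius $r$, and apply Lemma \ref{lem-flux} on time intervals of length at most one. For \eqref{massflux}, test the equation with a cut-off between $B_1$ and $B_2$, and integrate the second-order term by parts twice.
\end{proof}

\section{Weighted Entropy Production}\label{sec-entropy}

In this section $\alpha\in(-1,2-n)$, and
\[
a=-\alpha\in(0,1),\qquad b=n+\alpha\in(1,2),\qquad p=\frac2{b+1},\qquad\xi=\frac{b-1}{b+1}\in\Big(0,\frac13\Big).
\]
For a weight $w$, define
\[
Q_w[u]=\int_{\{u>0\}}\Delta u\,\diver\Big(\frac abw\nabla u^b-u^b\nabla w\Big).
\]

We first record some identities, on $\R^d$ or on the cylinder $Z=\R\times S^{d-1}$ with points $(s,\omega)$. For symmetric tensors put $|N|_*^2=\frac13(2|N|^2+(\tr N)^2)$, a norm which appears in \cite{DGG}. Then $|N|_*^2\ge(\tr N)^2/\kappa_d$, where $\kappa_d=3d/(d+2)$.

Let $0\le v\in H^2$ have compact support. Put $N=\nabla v\otimes\nabla v/v$ on $\{v>0\}$ and $N=0$ elsewhere, and let $z=\tr N=|N|_*$. Integrate $\diver(|\nabla v|^2\nabla v/(v+\eps))$ and let $\eps\to0$. This shows that $z\in L^2$ and $\int z^2=3\int\langle D^2v,N\rangle_*$. Bochner's formula then gives, for $\chi\in\R$,
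\begin{equation}\label{square}
\int|D^2v-\chi N|_*^2=\int(\Delta v)^2-\big(\tfrac23\chi-\chi^2\big)z^2-\varrho|\nabla_\omega v|^2.
\end{equation}
Here $\varrho=\frac23(d-2)$ on $Z$ when $d\ge2$. The last term is absent on $\R^d$ and when $d=1$. The choice $\chi=\frac13$ shows that
\begin{equation}\label{quartic}
\int z^2\le9\int(\Delta v)^2.
\end{equation}

The next lemma is the entropy balance used in \cite{F2,U}. We include the proof for our class of solutions. Their supports are bounded on bounded time intervals by Theorem \ref{thm-lower}, whose proof does not use this section.

\begin{lemma}\label{lem-entropy}
Let $u$ be a normalized solution, and let $w\ge0$ be smooth near the closure of $\bigcup_{t_0\le t\le t_1}\supp u(t)$. Then
\begin{equation}\label{entropy}
\frac1{1+\alpha}\int wu^{1+\alpha}\Big|_{t_0}^{t_1}\ge\lambda\int_{t_0}^{t_1}Q_w[u]+\frac\mu{\alpha+m}\int_{t_0}^{t_1}\!\!\int u^{\alpha+m}\Delta w.
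\end{equation}
\end{lemma}

\begin{proof}
Since $u\in L^\infty_tL^6_x$, the integrability of $\cD[u]$ gives $J\in L^2_tL^{4/3}_x$ and $\nabla u\in L^2_tL^4_x$. By mollification in space, we may therefore test the equation with $w(u+\eps)^\alpha$. As $\alpha<0$, the second-order term contributes at least
\[
\mu\iint\Delta w\int_0^uy^{m-1}(y+\eps)^\alpha\,dy,
\]
which converges to the last term of \eqref{entropy}.

By Definition \ref{def-sol}(1) and \eqref{quartic}, the function $u^{b-1}|D^2u|^2+u^{b-3}|\nabla u|^4$ is integrable on $\{u>0\}$. For almost every $t$, $u(t)$ is continuous and locally $H^3$ on this set. In the fourth-order term we insert a cut-off $\varphi(u/\delta)$ which vanishes for $u\le\delta$ and equals one for $u\ge2\delta$, and integrate by parts. The terms containing $\varphi'$ are bounded by the integral of $C|\Delta u|(u^{b-2}|\nabla u|^2+u^{b-1}|\nabla u|)$ over $\{\delta<u<2\delta\}$, so they vanish as $\delta\to0$. What remains is $-\lambda\iint\Delta u\,\diver(u^n\nabla(w(u+\eps)^\alpha))$. It tends to $\lambda\int Q_w[u]\,dt$ by dominated convergence.
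\end{proof}

\begin{lemma}\label{lem-garding}
Let $w>0$ satisfy $|\nabla w|+|D^2w|\le Kw$. If $u\ge0$ has compact support and $u^{(b+1)/2}\in H^2$, then $Q_w[u]\ge-C_{K,\alpha}\int wu^{b+1}$.
\end{lemma}

\begin{proof}
Put $v=(wu^{b+1})^{1/2}$. By the chain rule, the integrand of $Q_w[u]$ is $p^2a((\Delta v)^2-\xi^2z^2)$, up to terms bounded by $C(|\Delta v|+z+|\nabla v|+v)(|\nabla v|+v)$. Now use \eqref{quartic}, $9\xi^2<1$, and $\|\nabla v\|_2^2\le\|v\|_2\|\Delta v\|_2$.
\end{proof}

We turn to singular weights. For $\beta\ge0$ and $\eta\ge0$, let
\begin{equation}\label{weight}
w(x)=|x|^\gamma\cosh^{-2}(\eta\log|x|),\qquad\gamma=-d-\beta(1+\alpha).
\end{equation}
If $\eta>0$, then $\int wu^{1+\alpha}$ is finite for functions that grow like $|x|^\beta$. The inequality we need is
\begin{equation}\label{coercive}
Q_w[u]\ge c\int w|x|^{-4}u^{b+1}-C\int_{|x|>R}w|x|^{-4}u^{b+1},
\end{equation}
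for $u\ge0$ with $u^{(b+1)/2}\in H^2$ and with compact support in $\R^d\setminus\{0\}$.

\begin{defn}
An exponent $\beta>0$ is \emph{admissible} if, for some $\alpha$ and all small $\eta>0$, \eqref{coercive} holds with $R=\infty$ for all such $u$. It is \emph{one-sidedly admissible} if there is $\delta\in(0,\frac12)$ such that, for some $\alpha$ and all small $\eta>0$, \eqref{coercive} holds whenever
\begin{equation}\label{cone}
x\cdot e\ge-\delta|x|\quad\text{on }B_R\cap\supp u
\end{equation}
for some unit vector $e$. The constants must not depend on $u$, $R$ or $e$.
\end{defn}

\begin{lemma}\label{lem-coercive}
\begin{enumerate}
\item If $n\ge2.04$, or if $d=1$ and $n>2$, then $4/n$ is admissible.
\item If $2<n\le2.04$, then $4/n$ is one-sidedly admissible. If $n=2$, then every $\beta\in(0,2)$ is one-sidedly admissible, and admissible when $d=1$.
\item If $n\le2.04$ and $d\ge2$, then every sufficiently small $\beta>0$ is admissible.
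\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Passage to the cylinder.} Define
\[
\nu=\frac{4+\beta(1+\alpha)}{b+1},\quad k=2-\nu,\quad l=(n+1)\nu+d-4,\quad c_0=\nu(\nu+d-2),\quad c_1=2\nu+d-2,\quad L=bl+ak.
\]
If $\beta=4/n$, then $\nu=4/n$ and $l=d+\nu$. In all cases below, $1<\nu<2$. Write $x=e^s\omega$, and let $v=(w|x|^{d-4}u^{b+1})^{1/2}$, regarded as a function on $Z$. Then $v^2\,ds\,d\omega=w|x|^{-4}u^{b+1}dx$.

Suppose first that $\eta=0$. Then $u=|x|^\nu f$ with $f=v^p$. With the derivatives on the right taken on $Z$,
\begin{align*}
\Delta u&=|x|^{\nu-2}(\Delta f+c_1f_s+c_0f),\\
\diver\Big(\frac abw\nabla u^b-u^b\nabla w\Big)&=|x|^{2-d-\nu}\Big(\frac ab\Delta f^b+\frac Lb(f^b)_s+klf^b\Big).
\end{align*}
Hence $Q_w[u]=p^2\cQ[v]$, where
\begin{align}
\cQ[v]&=\int_Z\Big(\Delta v-\xi z+c_1v_s+\frac{c_0}pv\Big)\Big(a\Delta v+a\xi z+Lv_s+\frac{kl}pv\Big)\label{product}\\
&=\int_Za\big((\Delta v)^2-\xi^2z^2\big)-\xi A_1v_sz+A_2v_s^2-A_3|\nabla v|^2+A_4v^2\label{expanded}
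\end{align}
and
\[
A_1=L-ac_1,\qquad A_2=c_1L,\qquad A_3=ac_0+bkl,\qquad A_4=c_0kl/p^2>0.
\]
Here we used $\int v_s\Delta v=\int vv_s=0$ and $\int vz=-\int v\Delta v=\int|\nabla v|^2$.

For $\eta>0$, the lower-order coefficients in \eqref{product} change by $O(\eta)$, uniformly in $s$. By \eqref{quartic}, $Q_w[u]=p^2\cQ[v]+O(\eta)\|v\|_{H^2}^2$. As in Lemma \ref{lem-garding}, $\cQ[v]\ge c\|v\|_{H^2}^2-C\|v\|_2^2$. Taking a convex combination, we see that it suffices to prove
\begin{equation}\label{L2}
\cQ[v]\ge c\int_Zv^2-C\int_{\{s>\log R\}}v^2.
\end{equation}

\emph{Step 2: Two sufficient conditions.} Let $\chi>0$ satisfy $\frac23\chi-\chi^2\ge\xi^2$, and put $Y=\Delta v-\chi z$. Then
\[
\int v_sY=-\chi\int v_sz,\qquad\int vY=-(1+\chi)\int|\nabla v|^2.
\]
We use \eqref{square} and write $|\nabla_\omega v|^2=|\nabla v|^2-v_s^2$. When $d=1$ this expression is zero, so $\varrho$ is arbitrary, and we choose $a\varrho=A_3$. We obtain
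\[
\cQ[v]\ge\int\frac a{\kappa_d}Y^2+\Big(\frac{\xi A_1}\chi v_s+\frac{A_3-a\varrho}{1+\chi}v\Big)Y+(A_2-a\varrho)v_s^2+A_4v^2.
\]
Complete the square in $Y$ and use $\int vv_s=0$. Then \eqref{L2} holds with $R=\infty$, provided that
\begin{align}
4a\chi^2(A_2-a\varrho)&>\kappa_d\xi^2A_1^2,\label{C1}\\
4a(1+\chi)^2A_4&>\kappa_d(A_3-a\varrho)^2.\label{C2}
\end{align}

For $d=1$, \eqref{C2} is automatic. For $d\ge2$, set
\[
X=\frac{ac_0}{bkl},\qquad P=\frac{(1+\chi)^2(b+1)^2}b.
\]
Then \eqref{C2} reads $PX>\kappa_d(1+(1-\varrho/c_0)X)^2$. For $d=3$ we have $0<1-\varrho/c_0\le\frac89$. So \eqref{C2} follows from $P>g_d(X)$, where
\[
g_2(X)=\frac{3(1+X)^2}{2X},\qquad g_3(X)=\frac{9(1+\frac89X)^2}{5X}.
\]
These functions are convex. Evaluation at the endpoints gives
\begin{equation}\label{table}
g_d<9.4\text{ on }[\tfrac23,4],\qquad g_d<7\text{ on }[\tfrac23,1],\qquad g_2<7.4\text{ on }[\tfrac25,\tfrac65],\qquad g_3<7.4\text{ on }[\tfrac7{13},\tfrac85].
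\end{equation}
If $\nu=4/n$, then
\begin{equation}\label{X}
X=\frac{2a}{b(n-2)}\cdot\frac{\nu+d-2}{\nu+d}.
\end{equation}

\emph{Step 3: Proof of (1) for $d\ge2$ and $2.04\le n\le2.5$.} Take $b=\frac95$ and $\chi=\frac12$. Then $\xi=\frac27$, $\xi^2<\frac1{12}$, and $P=9.8$. We have $a/(n-2)\in[1.4,6]$, and the last factor in \eqref{X} lies in $[\frac49,\frac35]$. So $X\in[\frac23,4]$, and \eqref{C2} holds.

On this interval, $L=1.8d-7.6+2n+14.4/n$ decreases and $ac_1=(n-1.8)(8/n+d-2)$ increases. Therefore
\[
1.8d+3.16\le L\le1.8d+3.54,\qquad0.94+0.24(d-2)\le ac_1\le3.5.
\]
For $d=2$ we get $0<A_1\le6.2$, and \eqref{C1} follows from $aA_2>6.3>4.8>\kappa_2\xi^2A_1^2$. For $d=3$ we get $0<A_1\le7.76$, and \eqref{C1} follows from $a(A_2-a\varrho)>9.7>8.9>\kappa_3\xi^2A_1^2$.

\emph{Step 4: The remaining cases of (1).} Take $\chi=\frac13$. Since \eqref{C1} and \eqref{C2} are strict, it is enough to check them at the limiting value $a=1$, $b=n-1$. There
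\[
0<A_1=(n-2)(d+2\nu)\le d+\tfrac83,\qquad c_1\ge d+\tfrac23,\qquad A_2=c_1A_1+c_1^2.
\]
As $\xi\le\chi$, \eqref{C1} follows from $4(A_2-\varrho)>\kappa_dA_1^2$.

Let $d\ge2$ and $2.5\le n<3$. The last inequality holds because $\kappa_dA_1\le4c_1$ and $\varrho<c_1^2$. Moreover $P\ge200/27>7.4$. By \eqref{X}, $X$ decreases in $n$. It lies in $[\frac25,\frac65]$ for $d=2$ and in $[\frac7{13},\frac85]$ for $d=3$. So \eqref{C2} holds.

Let $d=1$ and $2<n<3$. Then $\varrho=A_3=c_0+bkl$, and
\[
c_1^2-c_0=3\nu^2-3\nu+1\ge\tfrac73,\qquad bkl=\tfrac12(4-\nu)(1+\nu)(n-2)\le A_1.
\]
Hence $4(A_2-\varrho)\ge\frac83A_1+\frac{28}3>A_1^2$, because $A_1\le\frac{11}3$.

\emph{Step 5: Proof of (3).} By continuity it suffices to check \eqref{C1} and \eqref{C2} at $\beta=0$. Take $b=\frac32$ and $\chi=\frac12$. Then $\nu=\frac85$, $\xi=\frac15$, $P=9.375$, $a\in[0.5,0.54]$ and $l\in[d+0.8,d+0.864]$. This gives $X\in[\frac23,1]$, and hence \eqref{C2}. Further, $0<A_1<L$, $4.4\le L\le6.02$ and $c_1\ge3.2$. So $a(A_2-a\varrho)\ge1.6L-0.2>L>\kappa_d\xi^2L^2$, which implies \eqref{C1}.

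\emph{Step 6: Proof of (2).} Let $a$ increase to one. If $n>2$, then $k=2(n-2)/n$ and $\xi\to k/2$. If $n=2$, then $k=(2-\beta)\xi$ and $\xi\to0$. In both cases we can fix $a\in[0.9,1)$ such that
\[
48\xi^2<k\le\tfrac1{25}.
\]
Then $b\le1.14$ and $d+1.88\le l\le d+2.08$. It follows that
\[
|A_1|\le\tfrac32,\qquad bkl\le\tfrac14,\qquad A_3\le2d+\tfrac14,\qquad A_2\ge(d+1.88)^2\ge2d+6.
\]
In \eqref{expanded}, use $\xi|A_1v_s|z\le a\xi^2z^2+A_1^2v_s^2/(4a)$ and \eqref{quartic}. The total coefficient of $v_s^2$ is $A_2-A_3-A_1^2/(4a)>0$, and $\int(\Delta v)^2\ge\int(\Delta_\omega v)^2$. Thus $\cQ[v]\ge\int_\R\mathfrak q[v(s,\cdot)]\,ds$, where
\[
\mathfrak q[\phi]=\int_{S^{d-1}}a(1-18\xi^2)(\Delta_\omega\phi)^2-A_3|\nabla_\omega\phi|^2+A_4\phi^2.
\]
For $d=1$ this proves \eqref{L2} with $R=\infty$.

Let $d\ge2$. On constants, $\mathfrak q$ is positive. Every other even spherical harmonic has eigenvalue $\Lambda\ge2d$. Since $A_4\ge bc_0kl$ and $2d-c_0=k(d+\nu)$, the symbol of $\mathfrak q$ at such $\Lambda$ is at least
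\[
(\Lambda-c_0)(a\Lambda-bkl)-18a\xi^2\Lambda^2\ge a\Lambda^2\Big(\frac k2\cdot\frac34-18\xi^2\Big)>0.
\]
So $\mathfrak q[\phi]\ge c\|\phi\|_2^2$ for even $\phi$.

If $\phi\in H^2$ is supported in a closed hemisphere, then $\mathfrak q[\phi]=\frac12\mathfrak q[\phi+\phi(-\,\cdot)]\ge c\|\phi\|_2^2$. For small $\delta$, the same bound holds with $c/2$ for functions supported in $\{\omega\cdot e\ge-\delta\}$. Otherwise, counterexamples of unit $L^2$ norm with $\delta\to0$ would be bounded in $H^2$, and a weak limit would contradict the bound for the hemisphere. Finally, $\mathfrak q[\phi]\ge-C\|\phi\|_2^2$ for every $\phi$. Hence \eqref{cone} implies \eqref{L2}.
\end{proof}

\section{Proofs of the Main Results: The Lower Bound for $T_w(x_0)$}\label{sec-lower}

\begin{lemma}\label{lem-propagation}
There is $c>0$ with the following property. Let $x\in\R^d$ and $R,T>0$. Suppose that
\[
T\sigma(U_R(x,t),R)\le c\quad\text{for }t\le T,\qquad T\sigma(U_r(x,0),r)\le c\quad\text{for }r\le R.
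\]
Then $\sup_{t\le T}U_r(x,t)\to0$ along the radii $r=4^{-j}R$.
\end{lemma}

\begin{proof}
Define $h(r)$ by $T\sigma(h(r),r)=\eps$, with $\eps$ to be chosen. Then $h(4r)\le4^\varsigma h(r)$, and $h(r)\to0$ as $r\to0$. We show by induction that $\sup_{t\le T}U_r\le h(r)$ for $r=4^{-j}R$. This holds for $j=0$ if $c\le\eps$. If it holds at the radius $4r$, then \eqref{massflux} with $S\le4^4\eps$ gives
\[
U_r(x,t)\le2^dU_{2r}(x,0)+C\eps^\theta h(r).
\]
Fix $\eps$ so that $C\eps^\theta\le\frac12$. If $c$ is small enough, the assumption at time zero makes the first term at most $h(r)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $T\le c\,\Theta(x)$. Since $u\in L^\infty_tL^1_x$, Lemma \ref{lem-propagation} applies for large $R$. So $u(x,T)=0$ if $x$ is a Lebesgue point of $u(T)$, which is the first claim. As $\Theta(x)\ge\cT(\dist(x,\supp u_0))$, the support is bounded on bounded time intervals. Hence mass is conserved.

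Let $|x-x_0|\le R_0/2$. Then $U_r(x,0)=0$ for $r\le R_0/2$, and $U_r(x,0)\le2^dU_{2r}(x_0,0)$ for larger $r$. Thus $\Theta(x)\gtrsim\Theta(x_0)$, and $T_w(x_0)\ge T_{R_0/2}(x_0)\gtrsim\Theta(x_0)$.
\end{proof}

The bound $T_R(y)\ge c\,\Theta_B$ in Theorem \ref{thm-ball} is immediate from Theorem \ref{thm-lower}. The proof above uses the initial datum only through its local masses, so it may be started at any time. Starting it at the time $T_{R_0}(x_0)$, when $u$ still vanishes on $B_{R_0}(x_0)$, gives the lower bound in Theorem \ref{thm-rates}.

\section{Proofs of the Main Results: The Upper Bound for $T_w(x_0)$}\label{sec-upper}

We consider normalized solutions on $[0,N]$ which, for given $K,q>0$, satisfy
\begin{equation}\label{H}
U_1(0)=1,\qquad U_r(t)\le Kr^q\quad(r>0),\qquad\sigma(U_r(t),r)\le K\quad(r\ge1)
\end{equation}
for all $t\in[0,N]$. Here the balls are centered at the origin. The next lemma says that such a state cannot last long.

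\begin{lemma}\label{lem-short}
\begin{enumerate}
\item There are $N_0$ and $\lambda_0\in(0,\frac12]$, depending on $K$ and $q$, such that \eqref{H} and $\lambda\le\lambda_0$ imply $N<N_0$.
\item Let $q=\beta$ be admissible or one-sidedly admissible, and let $\lambda_1>0$. There are $N_1$ and $R_*$, depending on $K$, $\beta$ and $\lambda_1$, with the following property. Suppose that \eqref{H} holds, that $\lambda\ge\lambda_1$, and that $u$ vanishes on a fixed ball around the origin during $[0,N]$. In the one-sided case, suppose also that \eqref{cone} holds during $[0,N]$ with $R=R_*$. Then $N<N_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume that \eqref{H} holds on $[0,N]$ for a large $N$ to be fixed, and derive a contradiction. In (1) we take any $\alpha\in(-1,2-n)$. In (2) we take the one given by admissibility.

By \eqref{massflux} and \eqref{integrability} with $r=1$, there is $t_*\in(0,1]$, depending only on $K$ and $q$, such that $\int_{B_2}u(t)\ge\frac12$ for $t\le t_*$ and $\int_0^{t_*}\int_{B_2}\lambda u^{n+1}+\mu u^m\le C$. At some time $t_1\le t_*$ we therefore have $\int_{B_2}u(t_1)^{\min\{m,n+1\}}\le C$. H\"older's inequality gives
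\begin{equation}\label{start}
\int_{B_2}u(t_1)^{1+\alpha}\ge c.
\end{equation}
For $r\ge1$, apply \eqref{integrability} with $h=\sup_tU_{4r}(t)$, for which $\sigma(h,r)\le4^4K$. Since $u^{b+1}\le h^{b+1}+h^\alpha u^{n+1}$, we obtain
\begin{equation}\label{far}
\lambda r^{-4-d}\int_0^N\!\!\int_{B_{2r}}u^{n+1}\le C_Nr^q,\qquad\lambda r^{-4-d}\int_0^N\!\!\int_{B_{2r}}u^{b+1}\le C_Nr^{q(1+\alpha)}.
\end{equation}

In each case we shall choose a weight $w$ such that $\cF(t)=\int wu(t)^{1+\alpha}$ satisfies
\begin{equation}\label{scheme}
\cF(t_1)\ge2f_0,\qquad\cF\le f_1,\qquad\cF(t)\ge\cF(t_1)+\int_{t_1}^t\Psi-E\quad(t_1\le t\le N).
\end{equation}
Here $\Psi\ge0$, and $\Psi\ge f_2$ whenever $\cF\ge f_0$. The constants $f_0,f_1,f_2>0$ will be independent of $N$ and of the parameters used to make the error $E$ small. If $E\le f_0$, then $\cF\ge f_0$ on $[t_1,N]$, and so $f_1\ge f_2(N-1)$. We fix $N>1+f_1/f_2$. It then remains to arrange that $E\le f_0$.

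\emph{Proof of (1).} Let $\phi_\rho$ be a standard mollifier supported in $B_\rho$, where $\rho\le1$. Let $w$ be its convolution with the fundamental solution of $1-\Delta$. Then $\Delta w=w-\phi_\rho$ and $\int w=1$. Uniformly in $\rho$, we have $w\ge c$ on $B_2$ and $w\le C|x|^{1-d}e^{-|x|/2}$. Moreover, $w\le C_\rho e^{-|x|/2}$ and $|\nabla w|+|D^2w|\le C_\rho w$.

The first part of \eqref{scheme} follows from \eqref{start}. The second follows from \eqref{H}, because $\cF\le(\int wu)^{1+\alpha}$. Since $\mu\ge\frac12$, Lemmas \ref{lem-entropy} and \ref{lem-garding} and Jensen's inequality give the third, with $\Psi=c\,\cF^{(\alpha+m)/(1+\alpha)}$ and
\[
E=C\rho^{-d}\int_0^N\!\!\int_{B_\rho}u^{\alpha+m}+C_\rho\lambda\int_0^N\!\!\int wu^{b+1}.
\]
By \eqref{integrability} with $r=\rho$ and $h=K(4\rho)^q$,
\[
\rho^{-d}\int_0^N\!\!\int_{B_\rho}u^m\le Ch\big(\rho^2+Nh^{m-1}+N\lambda h^n\rho^{-2}\big).
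\]
By \eqref{far} and the decay of $w$, we have $\lambda\iint wu^{n+1}\le C_{\rho,N}$. H\"older's inequality then bounds the second term of $E$ by $C_{\rho,N}\lambda^{|\alpha|/(n+1)}$. So $E\le f_0$ if we choose first $\rho$ and then $\lambda_0$ small.

\emph{Proof of (2).} Take $w$ as in \eqref{weight}, with $\eta>0$ so small that \eqref{coercive} holds, $\Delta w\ge0$ away from the origin, and $w\ge c$ on $B_2$. This is possible because $\gamma<-d$ and $\gamma(\gamma+d-2)>0$. The first part of \eqref{scheme} again follows from \eqref{start}. By \eqref{H} and H\"older's inequality,
\[
\int_{2^j<|x|<2^{j+1}}wu^{1+\alpha}\le C2^{-2\eta|j|}\qquad(j\in\mathbb Z).
\]
So $\cF\le f_1$, and the part of $\cF$ outside a fixed annulus is at most $f_0/2$.

Lemma \ref{lem-entropy} and \eqref{coercive} give the third part of \eqref{scheme}, with $\Psi=c\lambda\int w|x|^{-4}u^{b+1}$. If $\cF\ge f_0$, then H\"older's inequality on the fixed annulus yields $\Psi\ge f_2$. In the admissible case, $E=0$. In the one-sided case, \eqref{far} gives
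\[
E=C\lambda\int_0^N\!\!\int_{|x|>R_*}w|x|^{-4}u^{b+1}\le C_NR_*^{-2\eta},
\]
which is at most $f_0$ for large $R_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $T<T_w(x_0)$, so that $u$ vanishes near $x_0$ during $[0,T]$. Write $\sigma_r(t)=\sigma(U_r(x_0,t),r)$. Then
\begin{equation}\label{selection}
\Lambda=\sup_{0\le t\le T}\ \sup_{r>0}\ (T-t)\,\sigma_r(t)
\end{equation}
is finite, and $\Lambda\ge T/\Theta(x_0)$. We must show that $\Lambda\le C$.

Choose $(r_0,t_0)$ with $(T-t_0)\sigma_{r_0}(t_0)\ge\Lambda/2$. For $t_0\le t\le(t_0+T)/2$ and all $r$, we have $\sigma_r(t)\le4\sigma_{r_0}(t_0)$. Normalize $u$ at $(U_{r_0}(x_0,t_0),r_0,x_0,t_0)$. The result satisfies
\[
U_1(0)=1,\qquad\lambda U_r(t)^nr^{-4}+\mu U_r(t)^{m-1}r^{-2}\le4\qquad(r>0,\ 0\le t\le\Lambda/4).
\]
If $\lambda\le\frac12$, then \eqref{H} holds with $q=2/(m-1)$ and a fixed $K$. Let $\lambda_0$ be the corresponding constant from Lemma \ref{lem-short}(1). That lemma bounds $\Lambda$ when $\lambda\le\lambda_0$. If $\lambda>\lambda_0$, then \eqref{H} holds with $q=4/n$ and a constant depending on $\lambda_0$. This exponent is admissible by Lemma \ref{lem-coercive}(1), so Lemma \ref{lem-short}(2) bounds $\Lambda$.
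\end{proof}

For the remaining results we need an elementary fact. If $u$ vanishes on $B_R(y)$ and $x_0\in B_R(y)$, then, in coordinates centered at $x_0$,
\begin{equation}\label{geometry}
\text{condition \eqref{cone} holds in the ball of radius }\delta R.
\end{equation}
If $|x_0-y|<R/2$, this ball lies in $B_R(y)$. Otherwise take $e=(x_0-y)/|x_0-y|$. A point $x$ with $(x-x_0)\cdot e<-\delta|x-x_0|$ and $|x-x_0|<\delta R$ then satisfies $|x-y|<|x_0-y|$.

\begin{lemma}\label{lem-growth}
Let $\beta\le\min\{4/n,2/(m-1)\}$. Suppose either that $\beta$ is admissible and $T<T_w(x_0)$, or that $\beta$ is one-sidedly admissible, $x_0\in B_R(y)$ and $T<T_R(y)$. In the first case let $R>0$ be arbitrary. If $h\ge MR^{-d}$ and $T\sigma(h,R)\ge1$, then
\[
U_r(x_0,t)\le C_\beta h\,(r/R)^\beta\qquad(r>0,\ t\le T/2).
\]
\end{lemma}

\begin{proof}
Let $j=\min\{n,m-1\}$ and $V_r(t)=U_r(x_0,t)h^{-1}(R/r)^\beta$. Note that $V_r\le(R/r)^{d+\beta}$. It suffices to bound the finite number
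\[
\Lambda=\sup_{0\le t\le T}\ \sup_{r>0}\ (1-t/T)V_r(t)^j.
\]
Suppose that $\Lambda$ is large, and choose $(r_0,t_0)$ at which half of the supremum is attained. Then $V_{r_0}(t_0)\ge1$, and $r_0/R$ is bounded by a negative power of $\Lambda/2$. The restriction on $\beta$ gives
\[
\sigma(U_{r_0}(x_0,t_0),r_0)\ge V_{r_0}(t_0)^j\sigma(h,R)\ge V_{r_0}(t_0)^j/T.
\]
Normalize as before. Then $U_1(0)=1$ and $U_r(t)\le4^{1/j}r^\beta$ for $t\le\Lambda/4$. By the restriction on $\beta$ once more, \eqref{H} holds with $q=\beta$. In the one-sided case, \eqref{geometry} gives \eqref{cone} up to the large radius $\delta R/r_0$. For large $\Lambda$, this contradicts part (1) of Lemma \ref{lem-short} if $\lambda\le\lambda_0$, and part (2) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ball}]
First, \eqref{flat} is equivalent to $\Theta_B>0$. Indeed, radii $r\ge1$ are controlled by the total mass, and $\min\{r^{4/n},r^{2/(m-1)}\}=r^\varsigma$ for $r\le1$. A ball $B_r(x)$ with $x\in B$ either carries no initial mass or lies in $B_{2r}(x')$ for some $x'\in\partial B$. In the other direction, $U_r(x,0)$ is continuous in $x$. So \eqref{flat} implies $T_R(y)>0$ by Section \ref{sec-lower}.

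Now let $0<T<T_R(y)$ and $x_0\in B$. Suppose that $n>2$. By Lemma \ref{lem-coercive}, $4/n$ is one-sidedly admissible. We repeat the proof of Theorem \ref{thm-main}. If $\delta R/r_0\ge R_*$, then \eqref{geometry} lets us apply Lemma \ref{lem-short}, and $\Lambda\le C$. Otherwise,
\[
\Lambda\le2T\sigma_{r_0}(t_0)\le2T/\cT(r_0)\le CT/\cT(R).
\]
In both cases $\min\{T,\cT(R)\}\le C\Theta(x_0)$. This proves the quantitative bound and the necessity of \eqref{flat}.

Suppose finally that $n=2$ and $m<2$. Choose $\beta\in(2/(3-m),2)$. By Lemmas \ref{lem-coercive}(2) and \ref{lem-growth}, we have $U_r(x_0,t)\le K_1r^\beta$ for $t\le T/2$, with $K_1$ independent of $x_0\in B$. Carry out the selection \eqref{selection} with $T/2$ in place of $T$. Since $\Lambda\le T/\cT(r_0)$, the radius $r_0$ is small if $\Lambda$ is large. By \eqref{normalized},
\[
\lambda/\mu\le K_1^{3-m}r_0^{\beta(3-m)-2},
\]
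and this is then small as well. Lemma \ref{lem-short}(1) therefore bounds $\Lambda$ independently of $x_0$. Hence $\Theta_B>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rates}]
Only the upper bound remains. Put $\rho=R_0+\diam\supp u_0$. If Theorem \ref{thm-main} applies, the bound follows from $\Theta(x_0)\le\cT(\rho)$. Otherwise Lemma \ref{lem-coercive} provides an admissible $\beta\le\min\{4/n,2/(m-1)\}$. Given $0<T<T_w(x_0)$, define $R$ by $\cT(R)=T$. Lemma \ref{lem-growth} with $h=MR^{-d}$, $r=\rho$ and $t=0$ gives $M\rho^{-d}\le CMR^{-d}(\rho/R)^\beta$. Thus $R\le C\rho$, and $T\le C\cT(\rho)$.
\end{proof}

\section{Proofs of the Main Results: Existence}\label{sec-exist}

We first work on a torus $\T=(\R/L\mathbb Z)^d$. For $P=0$, the next lemma is the Bernis--Gr\"un inequality \cite{Be,G1,GGU}. Our observation is that a second-order term enters its proof with a favorable sign, whatever its exponent.

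\begin{lemma}\label{lem-bernis}
Let $P\ge0$ be smooth on $(0,\infty)$, with $z|P'(z)|\le C_0P(z)$. Let $u>0$ and $\zeta\ge0$ be smooth on $\T$. Put $I=u^n\nabla\Delta u-P(u)\nabla u$ and
\[
\cD_P=u^n|\nabla\Delta u|^2+u^{n-2}|\nabla u|^2|D^2u|^2+u^{n-4}|\nabla u|^6+Pu^{-2}|\nabla u|^4+P^2u^{-n}|\nabla u|^2.
\]
Then, with a constant depending only on $(n,d,C_0)$,
\[
\int\zeta^6\cD_P\lesssim\int\zeta^6u^{-n}|I|^2+\ell^6u^{n+2}+\zeta^2\ell^4Pu^2.
\]
\end{lemma}

\begin{proof}
Let $S_1=\int\zeta^6u^{n-2}|\nabla u|^2|D^2u|^2$, $S_2=\int\zeta^6u^{n-4}|\nabla u|^6$ and $S_0=\int\ell^6u^{n+2}$. Put $e=\nabla u/|\nabla u|$ and $W=u^{n-2}|\nabla u|^2\nabla u$. We have
\begin{equation}\label{div}
\diver(u^{n-3}|\nabla u|^4\nabla u)=(n-3)u^{n-4}|\nabla u|^6+u^{n-3}|\nabla u|^4(\Delta u+4u_{ee}).
\end{equation}
Integrating against $\zeta^6$ and using $n<3$, we get $S_2\lesssim S_1+S_0$. Next,
\begin{align*}
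\tfrac45DW:D^2u+\tfrac15\diver W\,\Delta u&=u^{n-2}|\nabla u|^2\big(\tfrac45|D^2u|^2+\tfrac85|D^2u\,e|^2+\tfrac15(\Delta u+u_{ee})^2-\tfrac15u_{ee}^2\big)\\
&\quad+\tfrac{n-2}5u^{n-3}|\nabla u|^4(\Delta u+4u_{ee}).
\end{align*}
Write $\nabla\Delta u=\frac45\diver D^2u+\frac15\nabla\Delta u$, integrate by parts, and use \eqref{div}. This gives
\begin{equation}\label{bernis}
-\int\zeta^6W\cdot\nabla\Delta u\ge\tfrac45S_1+\tfrac{(n-2)(3-n)}5S_2-C\big(S_1^{1/2}S_2^{1/3}+S_2^{5/6}\big)S_0^{1/6}.
\end{equation}
Since $2\le n<3$, the right side is at least $c(S_1+S_2)-CS_0$. On the other hand,
\[
-\int\zeta^6W\cdot\nabla\Delta u+\int\zeta^6Pu^{-2}|\nabla u|^4=-\int\zeta^6u^{-n}W\cdot I\le S_2^{1/2}\Big(\int\zeta^6u^{-n}|I|^2\Big)^{1/2}.
\]
This controls the three middle terms of $\cD_P$. For the other two, expand $u^{-n}|I|^2$. After one integration by parts and Young's inequality, the cross term satisfies
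\[
-\int\zeta^6P\nabla u\cdot\nabla\Delta u\ge\tfrac12\int\zeta^6P|D^2u|^2-C\int\zeta^6Pu^{-2}|\nabla u|^4-C\int\zeta^2\ell^4Pu^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem-class}
The energy inequality in \cite{U} contains $|\nabla\Delta V|^2$, where $V=u^{(n+2)/2}$, in place of $u^n|\nabla\Delta u|^2$. On $\{u>0\}$, the chain rule gives
\[
u^{n/2}|\nabla\Delta u|\lesssim|\nabla\Delta V|+V^{-1}|\nabla V||D^2V|+V^{-2}|\nabla V|^3.
\]
Estimate \eqref{bernis} holds for every real exponent. With exponent $0$, applied to $V+\eps$, it bounds $\int\zeta^6V^{-2}|\nabla V|^2|D^2V|^2$ by a multiple of $\int\zeta^6(|\nabla\Delta V|^2+|\nabla V^{1/3}|^6)+\int\ell^6V^2$. So that inequality implies \eqref{energy}. The other requirements of Definition \ref{def-sol} follow directly from \cite[Definition 1.1 and Remark 1.2]{U}.
\end{remark}

We also use the entropy identity of \cite{DGG}: for smooth $u>0$ and $b\in[1,2)$,
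\begin{equation}\label{DGG}
-\int_\T u^{b-1}\nabla u\cdot\nabla\Delta u=\int_\T u^{b-1}|D^2u|_*^2+\tfrac{(b-1)(2-b)}3u^{b-3}|\nabla u|^4.
\end{equation}
It follows by splitting $\nabla\Delta u=\frac23\diver D^2u+\frac13\nabla\Delta u$ and integrating $\diver(u^{b-2}|\nabla u|^2\nabla u)$. For $b=m\in(1,2)$, the same computation with a cut-off gives
\begin{equation}\label{DGGloc}
-\int\zeta^6u^{m-1}\nabla u\cdot\nabla\Delta u\ge c\int\zeta^6\big(u^{m-1}|D^2u|^2+u^{m-3}|\nabla u|^4\big)-C\int\zeta^2\ell^4u^{m+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
We discretize in time and add a repulsive potential, a familiar way to keep a film positive (see for example \cite{GK}). For a different construction in the case of \eqref{TFE}, see \cite{G2}. Fix $T>0$, and take $L$ so large that $\supp u_0\subset B_{L/8}$. For $\delta,\tau\in(0,1)$, set
\[
P(z)=\iota z^{m-1}+\delta z^{n-7},\qquad\Gamma(z)=\iota G_h(z)+\tfrac\delta{30}z^{-5},\qquad J_\delta[u]=I-(1-\iota)u^{m-1}\nabla u.
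\]
Here $I$ is as in Lemma \ref{lem-bernis}, and $\Gamma''=P/z^n$. Given a smooth $\bar u>0$ on $\T$, one step of the scheme is
\begin{equation}\label{step}
u-\bar u+\tau\diver J_\delta[u]=0.
\end{equation}

\emph{Step 1: Estimates for smooth positive solutions of \eqref{step}.} Let $\mathcal E_\zeta[u]=\int\zeta^6(\frac12|\nabla u|^2+\Gamma(u))$ and $\phi=-\diver(\zeta^6\nabla u)+\zeta^6\Gamma'(u)$. By convexity,
\[
\mathcal E_\zeta[u]-\mathcal E_\zeta[\bar u]\le\tau\int J_\delta\cdot\nabla\phi.
\]
We have $\nabla\phi=-\zeta^6u^{-n}I+\mathcal R$, where $|\mathcal R|\lesssim\zeta^5|\nabla\zeta|(|D^2u|+|\Gamma'|)+\zeta^4\ell^2|\nabla u|$. By Young's inequality,
\[
|I\cdot\mathcal R|\le\tfrac12\zeta^6u^{-n}|I|^2+Cu^n\big(\zeta^4|\nabla\zeta|^2(|D^2u|^2+|\Gamma'|^2)+\zeta^2\ell^4|\nabla u|^2\big).
\]
One integration by parts in the term with $D^2u$, followed by Young's inequality, shows that for every $\eps>0$,
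\[
\int u^n\big(\zeta^4|\nabla\zeta|^2|D^2u|^2+\zeta^2\ell^4|\nabla u|^2\big)\le\eps\int\zeta^6\cD_P+C_\eps\int\ell^6u^{n+2}.
\]
If $m<2$, then $J_\delta\cdot\nabla\phi$ contains the further terms
\[
\zeta^6u^{m-1}\nabla u\cdot\nabla\Delta u-\delta\zeta^6u^{m-8}|\nabla u|^2-u^{m-1}\nabla u\cdot\mathcal R.
\]
By \eqref{DGGloc}, the first two absorb the third, up to multiples of $\zeta^2\ell^4u^{m+1}$ and $\delta\zeta^4\ell^2u^{m-6}$.

Put $W_1=\delta^{1/2}u^{-5/2}$ and $W_2=\delta u^{n/2-6}$. With Lemma \ref{lem-bernis}, we arrive at
\begin{equation}\label{discrete}
\begin{split}
\frac{\mathcal E_\zeta[u]-\mathcal E_\zeta[\bar u]}\tau+c\int\zeta^6(\cD_P+\cD[u])&\le C\int\ell^6u^{n+2}+\zeta^2\ell^4u^{m+1}+\iota\zeta^4\ell^2u^n|G_h'(u)|^2\\
&\quad+C_\zeta\int(\delta+W_1^2+W_2^2).
\end{split}
\end{equation}
For $\zeta=1$, the right side is absent. Similarly, let $\Phi''(z)=z^{b-1-n}$ with $b\in[1,2)$. Testing \eqref{step} with $\Phi'(u)$ and using \eqref{DGG} gives
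\begin{equation}\label{discrete-entropy}
\int\frac{\Phi(u)-\Phi(\bar u)}\tau+u^{b-1}|D^2u|_*^2+\tfrac{(b-1)(2-b)}3u^{b-3}|\nabla u|^4+\delta u^{b-8}|\nabla u|^2\le0.
\end{equation}

\emph{Step 2: Solving \eqref{step}.} Let $\bar u_0$ be the mean of $\bar u$, let $\bar u_s=s\bar u+(1-s)\bar u_0$, and let $\tilde P(z)=z^{m-1}+\delta z^{n-7}$. For $s,s'\in[0,1]$ and positive $\tilde u\in C^1(\T)$, consider the linear equation
\[
u+\tau\diver(\tilde u^n\nabla\Delta u)=\bar u_s+\tau s'\diver(\tilde P(\tilde u)\nabla\tilde u).
\]
It has a unique solution $u\in H^3$, by the Lax--Milgram lemma with test functions $-\Delta\varphi$ and with the mean of $u$ fixed. The map $\tilde u\mapsto u$ is continuous and compact in $C^1$ on bounded sets with a positive lower bound. Its positive fixed points are smooth by Schauder theory.

For $s'=1$, \eqref{discrete} with $\zeta=1$ bounds $\int u^{-5}$ and $\int\cD_P$ at any fixed point, uniformly in $s$. Thus $u^{(n+2)/6}$ is bounded in $W^{1,6}\subset C^{1/2}$. Since $30/(n+2)>6$ and $d\le3$, the bound on $\int u^{-5}$ forces a positive lower bound on $u$. The bound on $\int\cD_P$ then controls $u$ in $H^3$.

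For $s=0$ and any $s'$, testing with $\Phi'(u)$ for $b=1$ and using Jensen's inequality shows that the only fixed point is $\bar u_0$. For $s=s'=0$ the map is constant. By homotopy invariance, the Leray--Schauder degree at $s=s'=1$ equals one. So \eqref{step} has a smooth positive solution.

\emph{Step 3: Removing the potential.} Start the scheme from $u_{0,\eps}$, a mollification of $u_0$ plus $\eps$, and let $\delta\le\eps^6$. Denote the piecewise constant interpolant by $u$. By \eqref{discrete} with $\zeta=1$, the quantities $\sup_t\|u\|_{H^1}$ and $\int_0^T\int(\cD_P+\cD[u])$ are bounded independently of $(\eps,\delta,\tau)$. In particular, $u^{(n+2)/2}$ is bounded in $L^2_tH^3_x$, $J_\delta$ in $L^2_tL^{4/3}_x$, and $\nabla W_2$ in $L^2$. By \eqref{discrete-entropy}, $u^{(b+1)/2}$ is bounded in $L^2_tH^2_x$ for each $b\in(n-1,2)$.

Now fix $\eps$ and use \eqref{discrete-entropy} with $b=1$ and $\Phi\ge0$. It bounds $\nabla W_1$ in $L^2$ and $\sup_t\int\Phi(u)$, by constants depending on $\eps$. Since $\Phi(0+)=\infty$, for each $\eta>0$ the measure of $\{W_i(t)>\eta\}$ tends to zero as $\delta\to0$, uniformly in $t$ and $\tau$. Once this measure is small, the Sobolev--Poincar\'e inequality gives
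\[
\|(W_i-\eta)_+\|_2\le C|\{W_i>\eta\}|^{1/3}\|\nabla W_i\|_2.
\]
Hence $W_1,W_2\to0$ in $L^2((0,T)\times\T)$ as $\delta\to0$. We choose a sequence $(\eps,\delta,\tau)\to0$ along which this convergence holds. Then the last term of \eqref{discrete} vanishes in the limit. The additional flux, a multiple of $\delta\nabla u^{n-6}$, tends to zero in distributions.

\emph{Step 4: The limit.} The bounds on $u$ and $J_\delta$ give a subsequence which converges in $L^2(\T)$, uniformly in time, to a function that is continuous in time. By interpolation, $u^{(n+2)/2}$ converges in $L^2_tH^2_x$. So, along a further subsequence, $\nabla u$ and $D^2u$ converge almost everywhere on the positivity set of the limit.

By the chain rule, $u^{n/2}\nabla\Delta u$ is a multiple of $\nabla\Delta u^{(n+2)/2}$ plus terms of lower order. These terms are bounded in $L^2$ and converge almost everywhere on that set. This identifies the weak $L^2$ limit of $u^{n/2}\nabla\Delta u$ there. Since $u^{n/2}$ converges strongly in $L^2$, the flux $u^n\nabla\Delta u$ has the limit required in Definition \ref{def-sol}(2).

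By Lemma \ref{lem-GN}, the functions $u^{n+2}$, $u^{m+1}$ and, if $\iota=1$, $u^n|G_h'(u)|^2$ are equi-integrable. They therefore converge in $L^1$, and so do $u^m$ and $\iota G_h(u)$. The gradient $\nabla u$ is a multiple of $u^{(4-n)/6}\nabla u^{(n+2)/6}$. It is thus bounded in $L^4$, and it tends to zero in $L^2$ on the zero set of the limit. So it converges in $L^2$. Along a subsequence, $\mathcal E_\zeta$ then converges at $t_0=0$ and at almost every $t_0>0$. Summing \eqref{discrete} and using lower semicontinuity yields \eqref{energy} on $\T$. Property (1) follows from the uniform bounds.

\emph{Step 5: The Cauchy problem.} The proof of Lemma \ref{lem-propagation} is local, so the lemma applies to this periodic solution with $R=L/4$. Take $L$ so large that $T\le c\,\cT(L/4)$. Then $u$ vanishes outside $\overline{B_{3L/8}}+L\mathbb Z^d$ during $[0,T]$. Keeping only the part in $\overline{B_{3L/8}}$ gives a solution on $\R^d\times[0,T]$. Indeed, in \eqref{energy} we may replace $\zeta$ by a periodic function which agrees with it near that ball.

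The function $u(T)$ again satisfies \eqref{A1}. Since \eqref{energy} holds for $t_0=0$ and for every $t_1$, such solutions can be concatenated. This gives a solution for all times.
\end{proof}

\end{document}
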